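\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Area}{\mathrm{Area}}

\begin{document}

\begin{center}
{\LARGE\bf Light RR photons and torsion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Torsion in the homology of a Calabi-Yau manifold is expected to give massive RR photons, Higgsed to $\Z_k$, which mix with D-brane U(1)'s. This description assumes that torsion classes are represented by an isolated set of Laplacian eigenforms. We show that such forms exist on smooth compact Calabi-Yau threefolds close to a conifold point, and determine which classes they represent. They obey $d\omega=k\alpha$ exactly, with integer $k$, and their St\"uckelberg Lagrangian is fixed at leading order by intersection numbers. They reproduce the torsion linking numbers of the vanishing special Lagrangian spheres up to an error $O(1/\log|t|^{-1})$, where $t$ is the smoothing parameter. This proves an asymptotic form of the Calabi-Yau version of a conjecture of Casas, Marchesano and Zatti. We show that its exact form is false. We give an example with SU(3) holonomy in which two special Lagrangian spheres differ by a $\Z_2$ class carried by a single light photon. Finally, we compute how these photons shift D-brane gauge couplings, and find that mass mixing also occurs for cycles that are trivial in integer homology.
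\end{abstract}

\tableofcontents

\section{Introduction}

The Ramond-Ramond (RR) potentials of type II string theory give rise to hidden Abelian gauge bosons in four dimensions. These become observable when they mix with D-brane U(1)'s such as hypercharge. For massless RR photons the mixing is kinetic, and it has been studied in detail \cite{CIM,MRZ,recent}. C\'amara, Ib\'a\~nez and Marchesano \cite{CIM} proposed a second mechanism. To each $\Z_k$ factor in the homology of the compact space they associated a massive RR photon, broken to a $\Z_k$ gauge symmetry as in \cite{BS}. They argued that D-branes on torsional cycles mix with this photon through the mass matrix, so that the coupling of the surviving U(1) is shifted.

The discrete symmetry follows from topology alone, but the massive photon does not. To write its Lagrangian one needs an isolated set of Laplacian eigenforms that represent the torsion classes. In \cite{CIM} their existence was a working assumption, supported by examples such as twisted tori. The sharpest formulation to date is due to Casas, Marchesano and Zatti \cite{CMZ}. They project the delta form of a cycle onto the eigenforms that lie well below the Kaluza-Klein scale, and conjecture that for calibrated torsion cycles these smeared forms compute the linking number. They verified this on twisted tori. A torsion cycle of a Calabi-Yau manifold is never calibrated, and so they proposed to extend the conjecture to differences of calibrated cycles. Whether a compact Calabi-Yau manifold has the required light forms was left open.

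In this paper we answer these questions for smooth compact Calabi-Yau threefolds close to a conifold point. Let $t$ be the smoothing parameter and $L=\log(1/|t|)$. For large $L$ we find the following.
\begin{enumerate}
\item The forms postulated in \cite{CIM} exist, and their relations hold exactly. They account for the torsion classes that are combinations of vanishing three-spheres. The coefficients of their St\"uckelberg Lagrangian are given by intersection numbers, up to relative corrections $O(1/L)$.
\item For these classes the smeared linking number equals the true one up to $O(1/L)$. The exact equality proposed in \cite{CMZ} for Calabi-Yau manifolds is false.
\item D-branes on vanishing spheres mix with the light photons even when their cycles add up to zero in integer homology. This changes the criterion of \cite{CIM}. The resulting shift of the gauge coupling can be computed, in type IIA and in type IIB.
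\end{enumerate}
We also exhibit a threefold where a $\Z_2$ torsion class is realized in this way. The geometric statements are proved from the known gluing description of the Ricci-flat metric. The statements about gauge couplings are derived in supergravity with probe branes, as in \cite{CIM}.

Several earlier ideas lie behind this analysis. The conifold transition is a Higgs mechanism \cite{GMS}, with a logarithm in the hypermultiplet metric \cite{OV}. Light massive modes after a transition were argued for on physical grounds in \cite{CKT}, and Higgsing with non-minimal charges was related to torsion in \cite{MPTW}. Small eigenvalues are also a familiar feature of degenerating metrics \cite{AT}, and for functions on K\"ahler degenerations they are known to decay as an inverse logarithm \cite{DYC}. The logarithm below is therefore expected. What we add is the integral structure of the light forms and their behaviour on torsion cycles.

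The plan is as follows. Section \ref{sec:setup} reviews the proposals of \cite{CIM,CMZ} and the geometry near a conifold point. In section \ref{sec:light} we construct the torsional forms and compute their linking numbers. Section \ref{sec:mix} adds D6-branes and presents the example, and section \ref{sec:pheno} treats hypercharge flux. We conclude in section \ref{sec:conc}. Appendix \ref{ap:est} proves the estimates used in the text, and appendix \ref{ap:curves} a result on holomorphic curves.

\section{Torsion and conifold points}\label{sec:setup}

\subsection{Torsional forms and linking numbers}

Let $X$ be a compact six-manifold with ${\rm Tor}\,H_3(X,\Z)=\oplus_a\Z_{k_a}$. In a basis where the charges are diagonal, the proposal of \cite{CIM} is to expand the RR potentials in 2-forms $\omega_a$, 3-forms $\alpha_a,\beta^a$ and 4-forms $\tilde\omega^a$ such that
\begin{equation}\label{ansatz}
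d\omega_a=k_a\alpha_a,\qquad d\beta^a=-k_a\tilde\omega^a,\qquad
\int\alpha_a\wedge\beta^b=\int\omega_a\wedge\tilde\omega^b=\delta_a^b .
\end{equation}
Here $\alpha_a$ should represent a generator of $\Z_{k_a}$, and the span of each set should be preserved by $\Delta=dd^\dagger+d^\dagger d$. Reducing $C_3$ on $\omega_a$ and $\alpha_a$ then gives a vector and an axion of charge $k_a$.

Now take a 2-cycle $\Gamma$ and a disjoint 3-cycle $\Pi$, both trivial in real homology. Let $\delta(\Pi)$ be the current dual to $\Pi$, and let $P$ be the orthogonal projector on the light eigenforms of $\Delta$, zero modes included. The linking number and its smeared version \cite{CMZ} are
\begin{equation}\label{lkdef}
\Lk(\Gamma,\Pi)=\int_\Gamma d^{-1}\delta(\Pi),\qquad
\Lk^{\rm sm}(\Gamma,\Pi)=\int_\Gamma P\,d^{-1}\delta(\Pi).
\end{equation}
Neither depends on the choice of primitive. The first is rational, and modulo one it is the torsion linking form. The extended conjecture of \cite{CMZ} says that, if $\Gamma$ and $\Pi$ are differences of calibrated cycles and $\Lk^{\rm sm}\neq0$, the two agree modulo one.

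\subsection{Calabi-Yau manifolds near a conifold point}\label{sec:geom}

Let $X_t$ be a flat polarized family of projective threefolds with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$, smooth for small $t\neq0$. We assume that the only singularities of $X_0$ are $N$ nodes, near each of which the family reads $z_1^2+\dots+z_4^2=t$. We give $X_t$ the Ricci-flat metric $g_t$ whose K\"ahler class $J$ is a fixed multiple of the polarization, and set
\begin{equation}
L=\log(1/|t|),\qquad \epsilon=|t|^{1/3}.
\end{equation}
Constants $C$ and symbols $O(\cdot)$ are uniform as $t\to0$, and $\|\cdot\|$ is the $L^2$ norm.

Hein and Sun showed that the limiting metric on $X_0$ approaches the cone over $Y=T^{1,1}\simeq S^2\times S^3$ at each node, at a polynomial rate. The metric $g_t$ is recovered by gluing in small copies of the deformed conifold \cite{CdO}. See \cite[Appendix A]{HS} for this result and \cite{Ben} for the full asymptotic expansion. We use it in the following form. The manifold $X_t$ is the union of a bulk $W$ and, for each node, a neck $T_i=[s_-,s_+]\times Y$ and a core $K_i$, which is a disc bundle in $T^*S^3$. The end $s_+$ is fixed, $e^{s_-}$ is proportional to $\epsilon$, and so $\ell\equiv s_+-s_-=L/3+O(1)$. Moreover:
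\begin{itemize}
\item[(i)] On $W$ the metrics $g_t$ are uniformly equivalent to a fixed metric, with uniformly bounded derivatives. The same holds for $\epsilon^{-2}g_t$ on $K_i$ and the adjacent unit length of neck.
\item[(ii)] On $T_i$, extended by a unit collar into $W$, $g_t$ is uniformly equivalent to the cone metric, and for some $\nu>0$
\begin{equation}\label{neck}
e^{-2s}g_t=ds^2+g_Y+O(\varrho),\qquad \varrho=e^{\nu(s-s_+)}+e^{\nu(s_--s)} .
\end{equation}
\item[(iii)] The zero section $S_i$ of $K_i$ can be taken to be special Lagrangian.
\end{itemize}

Let us turn to the topology. Write $U_i=T_i\cup K_i$, and let $\gamma_i\subset\partial W$ be the two-sphere that links $S_i$. Since $H^p(U_i,\partial U_i;\Z)\simeq H_{6-p}(S^3,\Z)$, the sequence of the pair $(X_t,W)$ gives $b_1(W)=0$ and
\begin{equation}\label{seq}
0\to H^2(X_t,\Z)\to H^2(W,\Z)\xrightarrow{\ Q\ }\Z^N\to H_3(X_t,\Z).
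\end{equation}
Here $Q(D)^i=D\cdot\gamma_i$, and the last map sends $n$ to $\sum_i n^i[S_i]$. If $R$ is the rank of $Q$ and $k_1,\dots,k_R\geq1$ are its elementary divisors, then $b_2(W)=b_2(X_t)+R$. The spheres generate the subgroup
\begin{equation}\label{coker}
{\rm coker}\,Q=\Z^{N-R}\oplus\Z_{k_1}\oplus\dots\oplus\Z_{k_R}\ \subset\ H_3(X_t,\Z).
\end{equation}
For any small resolution $\hat X$ of $X_0$, projective or not, $H^2(W,\Z)=H^2(\hat X,\Z)$ and the $\gamma_i$ are homologous to the exceptional curves. Products such as $J\cdot D\cdot D'$ will denote intersection numbers on $\hat X$, with $J\cdot\gamma_i=0$.

\section{Light RR photons from torsion}\label{sec:light}

Our strategy is to write forms that obey the integer relations but are not eigenforms, and then to project them on the light spectrum. The projection preserves the relations because it commutes with $d$. The work lies in showing that it loses no information.

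\subsection{The torsional forms}

The harmonic 2-form of $Y$ with unit period is
\[
\eta=\frac1{8\pi}(\sin\theta_1\,d\theta_1\wedge d\phi_1-\sin\theta_2\,d\theta_2\wedge d\phi_2).
\]
It has $|\eta|^2=9/(8\pi^2)$, and since $\Vol(Y)=16\pi^3/27$ we get $\|\eta\|_Y^2=2\pi/3$.

Given $D\in H^2(W,\R)$, put $q^i=D\cdot\gamma_i$. Choose a closed representative of $D$ on $W$, linear in $D$ and independent of $t$, that equals $q^i\eta$ near the $i$-th boundary. Continue it by $q^if\eta$ on $U_i$, where $f=(s-s_-)/\ell$ on $T_i$ and $f=0$ on $K_i$. The resulting Lipschitz form $\omega_D^0$ satisfies
\begin{equation}\label{model}
d\omega^0_D=\sum_iq^i\alpha^0_i,\qquad
\alpha_i^0=\ell^{-1}ds\wedge\eta\ \text{ on }T_i,\qquad \alpha_i^0=0\ \text{ elsewhere}.
\end{equation}
Notice that $\alpha^0_i$ is a Thom form of $S_i$. On the neck, the squared norm of a $p$-form carries the weight $e^{(6-2p)s}$. Hence $\|\omega_D^0\|\leq C|D|$, while (\ref{neck}) gives
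\begin{equation}\label{norm0}
\langle\alpha_i^0,\alpha^0_j\rangle=\frac{2\pi}{3\ell}\delta_{ij}+O(\ell^{-2})=\frac{2\pi}{L}\delta_{ij}+O(L^{-2}).
\end{equation}

We need two inequalities, both proved in appendix \ref{ap:est}. Let $\mathcal H(\theta)$ be the projection of a $p$-form $\theta|_W$ on the harmonic forms of $W$, taken for a fixed metric with absolute boundary conditions. This space has dimension $b_p(W)$. Then
\begin{align}
\|\theta\|&\leq C_0\big(\|d\theta\|+|\mathcal H(\theta)|\big)&&\text{for coclosed $p$-forms $\theta$, $p\leq2$},\label{poinc}\\
|\langle\alpha_i^0,d\xi\rangle|&\leq \frac{C}{L}\big(\|\xi\|+\|d\xi\|\big)&&\text{for all 2-forms $\xi$}.\label{almost}
\end{align}
Fix $m_{\rm KK}^2=1/(2C_0^2)$, which does not depend on $t$. We call an eigenform light if its eigenvalue is below $m_{\rm KK}^2$, and heavy otherwise.

By (\ref{poinc}), $\mathcal H$ is injective on light coclosed $p$-forms. So the only light functions are the constants, and there are no light coclosed 1-forms. Exact eigenforms are the differentials of coexact ones with the same eigenvalue. It follows that there are no light 1-forms, that every light 2-form is coclosed, and that there are at most $b_2(W)$ of the latter.

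Let us define $\omega_D=P\omega^0_D$ and $\alpha_i=P\alpha^0_i$. From (\ref{model}) we have, exactly,
\begin{equation}\label{exact}
d\omega_D=\sum_i(D\cdot\gamma_i)\,\alpha_i .
\end{equation}
The form $(1-P)\alpha_i^0$ is closed and has no harmonic part, so it equals $d\xi_i$ with $\xi_i$ heavy and coexact. In particular $\|\xi_i\|\leq C\|d\xi_i\|$. Then (\ref{almost}) gives $\|d\xi_i\|^2=\langle\alpha_i^0,d\xi_i\rangle\leq C\|d\xi_i\|/L$, and therefore
\begin{equation}\label{split}
\alpha^0_i=\alpha_i+d\xi_i,\qquad
\omega_D^0=\omega_D+\sum_iq^i\xi_i+d\lambda_D,\qquad
\|\xi_i\|+\|d\xi_i\|=O(1/L).
\end{equation}
The second equation holds because $(1-P)\omega^0_D-\sum_i q^i\xi_i$ is closed and heavy. Combining (\ref{norm0}) and (\ref{split}),
\begin{equation}\label{M}
\mathcal M_{ij}\equiv\langle\alpha_i,\alpha_j\rangle=\frac{2\pi}{L}\delta_{ij}+O(L^{-2}).
\end{equation}

Next, let $\tau$ be a closed 4-form with compact support inside $W$. By (\ref{split}),
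\begin{equation}\label{tau}
\int\omega_D\wedge\tau=D\cdot[\tau]+O\big(|D|\,\|\tau\|/L\big).
\end{equation}
By Poincar\'e-Lefschetz duality a fixed finite set of such forms detects every $D$, so $\|\omega_D\|\geq|D|/C$ for large $L$. Comparing dimensions, we conclude that {\em $D\mapsto\omega_D$ is an isomorphism from $H^2(W,\R)$ onto the light 2-forms.} By (\ref{exact}) and (\ref{M}) exactly $R$ of their eigenvalues are non-zero, and these are of order $1/L$.

We can now recover (\ref{ansatz}). Choose a basis $D_a$ of $H^2(W,\Z)$ modulo torsion, and a basis of $\Z^N$, that bring $Q$ to Smith normal form. Write $\omega_a=\omega_{D_a}$, and let $\alpha_a$ be the corresponding integer combinations of the $\alpha_i$. Then
\begin{equation}
d\omega_a=k_a\alpha_a\quad(a\leq R),\qquad d\omega_a=0\quad(a>R).
\end{equation}
For $a\leq R$, the form $\alpha_a$ is the light part of the Thom form of a generator of $\Z_{k_a}$ in (\ref{coker}). Define $\tilde\omega^a$ as the basis of light 4-forms dual to the $\omega_a$. Define $\beta^a$, for $a\leq R$, as the basis of light coexact 3-forms dual to the $\alpha_a$. Stokes' theorem gives $\int\omega_b\wedge d\beta^a=-k_a\delta^a_b$, that is, $d\beta^a=-k_a\tilde\omega^a$. After subtracting the harmonic part of $\omega_a$, each of the four sets with $a\leq R$ spans all light exact or all light coexact forms of its degree. It is therefore preserved by $\Delta$, as required in \cite{CIM}.

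\subsection{The St\"uckelberg Lagrangian}

In appendix \ref{ap:kin} we show that the light 2-forms are of type $(1,1)$, that they are primitive up to a constant multiple of $J$, and that
\begin{equation}\label{G}
G_{ab}\equiv\langle\omega_a,\omega_b\rangle=-J\cdot D_a\cdot D_b+\frac32\,\frac{(J^2\cdot D_a)(J^2\cdot D_b)}{J^3}+O(1/L).
\end{equation}
The leading term is positive definite, by the lower bound on $\|\omega_D\|$.

We work in the string frame with $2\pi\sqrt{\alpha'}=1$, and normalize all field strengths to have integer periods. The type IIA action then contains $-\pi\int F_4\wedge*F_4$. Expanding $C_3=A^a\wedge\omega_a+\varphi^i\alpha_i$ gives
\begin{equation}\label{stuck}
S=-\pi\int_{\R^{1,3}}\Big[G_{ab}\,dA^a\wedge*dA^b+\mathcal M_{ij}\,(d\varphi^i-Q^i{}_aA^a)\wedge*(d\varphi^j-Q^j{}_bA^b)\Big],
\end{equation}
where the axions $\varphi^i$ have unit period. The remaining light 3-forms can be chosen orthogonal to the $\alpha_i$, and give neutral scalars. The unbroken gauge group of (\ref{stuck}) is $U(1)^{b_2(X_t)}\times\prod_a\Z_{k_a}$. Up to relative corrections $O(1/L)$, the masses solve
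\begin{equation}\label{mass}
\det\Big(\frac{2\pi}{L}\,Q^TQ-m^2G\Big)=0 .
\end{equation}

This is the Lagrangian of \cite{CIM}, with its coefficients determined. The counting of fields is however different. There is one light massive photon for each relation among the spheres, including those with $k_a=1$, which leave no discrete symmetry. Torsion that lies outside (\ref{coker}) comes with no light photon.

\subsection{Smeared linking numbers}\label{sec:link}

Extend $\eta$ radially to $K_i\setminus S_i$. It has an integrable singularity along $S_i$, and as a current it satisfies $d\eta=\delta(S_i)$. Hence
\begin{equation}\label{mu}
\delta(S_i)=\alpha_i^0+d\mu_i,\qquad \mu_i=(1-f)\,\eta\ \text{ on }U_i,\qquad\mu_i=0\ \text{ elsewhere}.
\end{equation}
Let $\Gamma$ be a 2-cycle in a fixed compact subset of the interior of $W$. Every class in $H_2(X_t,\Z)$ has such a representative. In appendix \ref{ap:per} we show that
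\begin{equation}\label{per}
\int_\Gamma\omega_D=D\cdot\Gamma+O\big(|D|\Area(\Gamma)/L\big),\qquad
P\mu_i=\omega_{E_i}\ \text{ with }\ |E_i|=O(1/L).
\end{equation}

Suppose that $\Gamma$ and $\Pi=\sum_in^iS_i\neq0$ are trivial in the real homology of $X_t$. By (\ref{seq}) we have $n=Q(D)$ for a rational class $D$. A primitive of $\delta(\Pi)$ is then $\omega^0_D+\sum_in^i\mu_i$. Since $\mu_i$ vanishes on $W$, the linking number is $D\cdot\Gamma$. The light part of the primitive is $\omega_{D'}$, with $D'=D+\sum_in^iE_i$. Using (\ref{per}) we obtain
\begin{equation}\label{main}
\Lk(\Gamma,\Pi)=D\cdot\Gamma,\qquad
\Lk^{\rm sm}(\Gamma,\Pi)=\Lk(\Gamma,\Pi)+O\big(\Area(\Gamma)/L\big).
\end{equation}
This is the asymptotic form of the conjecture. The denominator of $\Lk$ divides the order of $[\Pi]$, so for large $L$ the light modes determine it uniquely by rounding. Note that $\Gamma$ need not be calibrated.

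The error term in (\ref{main}) cannot be removed by taking $\Gamma$ to be a difference of calibrated cycles. Indeed, let $\theta$ be the coexact part of $\omega_{D'}$. It is a primitive coclosed $(1,1)$-form. It is non-zero by (\ref{exact}) and (\ref{M}), because $Q(D')=n+O(1/L)$. We prove in appendix \ref{ap:curves} that the period $\int_Z\theta$ of such a form is non-constant on some connected family of complete intersection curves $Z\subset X_t$. For $Z,Z'$ in this family and any real-trivial 2-cycle $\Gamma$,
\begin{equation}\label{fail}
\Lk^{\rm sm}(\Gamma+Z-Z',\Pi)=\Lk^{\rm sm}(\Gamma,\Pi)+\int_Z\theta-\int_{Z'}\theta .
\end{equation}
The right-hand side fills an interval as $Z$ and $Z'$ vary, whereas the integer homology class of $\Gamma+Z-Z'$ does not change.

By Voisin's theorem \cite{Voisin}, every class in $H_2(X_t,\Z)$ is a difference of effective curves, so we may take $\Gamma$ of this form. For very general complex structure all these curves persist under small changes of the moduli, as demanded in \cite{CMZ}. It only remains to find a torsion cycle $\Pi$ that is a difference of spheres with the same calibration, which we do in section \ref{sec:ex}. For that cycle (\ref{fail}) contradicts the exact conjecture.

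\section{Mass mixing with light RR photons}\label{sec:mix}

\subsection{D6-branes on vanishing spheres}

Let us now take $t$ real and orientifold by an antiholomorphic involution $\sigma$ of the family. Being an isometry, $\sigma$ commutes with $P$. The effect on (\ref{stuck}) is to keep the $\sigma$-even forms and to halve the action.

Consider stacks of $N_b$ D6-branes on vanishing spheres $\pi_b$, with images $\pi_b^*$, and write $\pi_b-\pi_b^*=\sum_ic_b^iS_i$. The Chern-Simons coupling to $C_5$ makes their U(1) field strengths $F^b=dA^b$ source the Bianchi identity $dF_4=\sum_{b,i}N_bc^i_b\,F^b\wedge\delta(S_i)$. By (\ref{mu}) it is solved by
\begin{equation}
F_4=dC_3+\sum_{b,i}N_bc_b^i\big(A^b\wedge\alpha^0_i+F^b\wedge\mu_i\big).
\end{equation}
We project this on the light forms. By (\ref{per}), the term with $\mu_i$ gives a kinetic mixing of order $1/L$. The term with $\alpha_i^0$ changes the covariant derivative of the axions to
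\begin{equation}\label{cov}
d\varphi^i-Q^i{}_aA^a+\sum_bN_bc_b^iA^b .
\end{equation}

A gauge boson $A$, embedded as $A^b=y_bA$ and $A^a=D^aA$, is thus massless if and only if the class $D=D^aD_a$ satisfies
\begin{equation}\label{cond}
D\cdot\gamma_i=\sum_bN_by_bc_b^i\qquad\text{for all }i .
\end{equation}
A solution exists precisely when $\Pi=\sum_bN_by_b(\pi_b-\pi_b^*)$ is trivial in real homology. We make it unique by taking $D$ orthogonal to $H^2(X_t,\R)$ for the leading term of (\ref{G}). This removes the mixing with massless RR photons at leading order, and implies $J^2\cdot D=0$. Adding the Dirac-Born-Infeld term, the coupling of $A$ is
\begin{equation}\label{gIIA}
\frac{4\pi}{g^2}=\frac{2}{g_s}\sum_bN_by_b^2\,\Vol(\pi_b)\;-\;J\cdot D\cdot D+O(1/L).
\end{equation}
The second term is the contribution of the light photons. It is positive, and it stays finite as the spheres shrink. Thresholds from heavy modes and from charged matter are not included.

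In \cite{CIM} the D6-brane charges under the torsional axions are defined modulo $k_a$, and a combination of branes that is trivial in $H_3(X_t,\Z)$ has no mass mixing. Equation (\ref{cond}) shows that the relevant charge is an integer vector, before any reduction modulo $k_a$. We have $D\neq0$ whenever $\Pi$ is non-zero as a chain, whether or not it is an integer boundary. Torsion only decides whether (\ref{cond}) has an integral solution.

\subsection{An explicit example}\label{sec:ex}

We use the double quintic symmetroid of Hosono and Takagi \cite{HT}. Let $M(x)$ be a generic symmetric $5\times5$ matrix of linear forms on $\PP^4$, regarded as a family of quadrics in a second $\PP^4$. A quadric of rank four contains two families of planes, and one of rank three contains a single family. The choice of a family defines a double cover of $\{\det M=0\}$. This is a smooth Calabi-Yau threefold with $(h^{1,1},h^{2,1})=(1,26)$ and $H^3=10$, where $H$ is the hyperplane class \cite{HT}. Its Brauer group, studied in the same reference, is known to be non-trivial.

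Let us degenerate it by taking
\begin{equation}
M_t(x)=\begin{pmatrix}t\,l(x)&u(x)^T\\ u(x)&B(x)\end{pmatrix},
\end{equation}
with $l$, the four-vector $u$ and the symmetric matrix $B$ generic. At $t=0$ all the quadrics pass through $p=[1:0:0:0:0]$. Exactly one of them has $p$ as its vertex, at the point $x_0$ where $u=0$. Near $x_0$ the cover is unramified, the components of $u$ are coordinates, and
\begin{equation}
\det M_t=\det B\,\big(t\,l-u^TB^{-1}u\big).
\end{equation}
So $X_0$ has two nodes above $x_0$, smoothed as in section \ref{sec:geom}.

There are no other singularities. Indeed, the double cover of the space of all singular quadrics is smooth away from rank $\leq2$ \cite{HT}, a locus which our $\PP^4$ avoids. The tangent space to a rank stratum at $M$ consists of the quadrics that vanish on $\ker M$. The hyperplane of quadrics through $p$ is therefore transverse to the stratum unless $p\in\ker M$, and Bertini's theorem applies.

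To resolve the nodes, let $\hat X$ be the set of pairs formed by a point $x$ and a plane through $p$ inside the quadric $M_0(x)$. Planes through $p$ are parametrized by $G(2,4)$, with tautological bundle $\mathcal S$. The incidence conditions are $u|_{\mathcal S}=0$ and $B|_{\mathcal S}=0$. So $\hat X\subset G(2,4)\times\PP^4$ is the smooth zero locus of a generic section of $(\mathcal S^*\oplus{\rm Sym}^2\mathcal S^*)\otimes\mathcal O(H)$. For $x\neq x_0$ each family contains exactly one plane through $p$, so $\hat X\to X_0$ is an isomorphism away from the nodes. Above the nodes lie the two rulings of the quadric surface $B(x_0)$, which are conics in $G(2,4)$. With $h=c_1(\mathcal S^*)$ we then have
\begin{equation}
h\cdot\gamma_1=h\cdot\gamma_2=2,\qquad H\cdot\gamma_i=0 .
\end{equation}
Setting $e=c_2(\mathcal S^*)$, we have $h^4=2$ and $h^2e=e^2=1$ on $G(2,4)$, and
\[
c(\mathcal S^*\oplus{\rm Sym}^2\mathcal S^*)=1+4h+(5h^2+5e)+(2h^3+11he)+(6h^2e+4e^2).
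\]
The intersection numbers on $\hat X$ follow:
\begin{equation}\label{inter}
h^3=8,\qquad h^2H=15,\qquad hH^2=15,\qquad H^3=10 .
\end{equation}

The sphere $S_1$ is calibrated and so it is non-trivial in real homology. Hence $R=1$, and $h,H$ span $H^2(W,\R)$. Consider the 2-cycle $\Gamma=hH-h^2$. It is a difference of two curves which, chosen generically, avoid the $\gamma_i$. By (\ref{inter}), $H\cdot\Gamma=0$ and $h\cdot\Gamma=7$, so $\Gamma$ is trivial in the real homology of $X_t$. Any class with $Q(D)=(1,1)$ is of the form $\frac12h+yH$. It has $D\cdot\Gamma=7/2$, and therefore it is not integral. By (\ref{seq}) we conclude that $S_1+S_2$ has order exactly two.

The periods of $\Omega$ on $S_1$ and $S_2$ are then opposite, so $\pi_1=S_1$ and $\pi_2=-S_2$ are calibrated with the same phase. We have found two disjoint special Lagrangian spheres whose classes differ by a non-zero torsion element. They persist under small changes of the moduli, since they are rigid and have $b_2=0$. This completes the counterexample of section \ref{sec:link}.

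Let $J=vH$. The class orthogonal to $H$ is $h^\perp=h-\frac32H$, and it has $-J\cdot h^\perp\cdot h^\perp=15v/2$. Equations (\ref{mass}) and (\ref{main}) give a single light massive photon, with
\begin{equation}
k=2,\qquad m^2=\frac{32\pi}{15\,vL}\big(1+O(1/L)\big),\qquad
\Lk^{\rm sm}(\Gamma,\pi_1-\pi_2)=\frac72+O(1/L).
\end{equation}

To orientifold, take real coefficients with $\det B(x_0)>0$. Complex conjugation then preserves each ruling. It reverses both $\gamma_i$ and the orientation of $X_t$, and so it preserves the oriented spheres. The deck transformation exchanges the nodes. It fixes a curve and hence preserves $\Omega$, so it maps $\pi_1$ to $\pi_2$. Taking $\sigma$ to be the composition of the two, we get $\pi_1^*=\pi_2$. A single D6-brane on $\pi_1$ thus realizes the torsional configuration envisaged in \cite{CIM}. Condition (\ref{cond}) gives $D=h^\perp/2$, and the massless U(1) has
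\begin{equation}
\frac{4\pi}{g^2}=\frac{2\,\Vol(\pi_1)}{g_s}+\frac{15}{8}\,v+O(1/L).
\end{equation}
For a stack of two branes $\Pi$ is trivial in integer homology, but the light photon still contributes $15v/2$. We have not constructed the additional branes needed to cancel the tadpoles.

\section{Implications for gauge coupling unification}\label{sec:pheno}

The main application proposed in \cite{CIM} concerns SU(5) models on D7-branes broken by hypercharge flux. If the flux is dual to a torsional curve, the inverse hypercharge coupling is shifted by $k_Y^2/(k_{\rm RR}^2\alpha_{\rm RR})$, where $\alpha_{\rm RR}$ was left as a free parameter. Let us compute this shift near a conifold point.

The flux induces a coupling $2\pi\int_{\R^{1,3}\times\rho}C_4\wedge F_Y$. The 2-cycle $\rho$ defined in this way includes the group theory factor and the orientifold image. We assume that it lies in $W$, and that it is trivial in $H_2(X_t,\R)$ so that hypercharge stays massless. The Bianchi identity is $dF_5=F_Y\wedge\delta(\rho)$. The light part of $\delta(\rho)$ is $\sum_{a\leq R}\rho_a\tilde\omega^a$, where $\rho_a=\int_\rho\omega_a=D_a\cdot\rho+O(1/L)$. Expanding $C_4=V_a\wedge\beta^a+\varphi_a\tilde\omega^a$ we find
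\begin{equation}
F_5=\sum_{a\leq R}\Big[dV_a\wedge\beta^a+(d\varphi_a+k_aV_a+\rho_aA_Y)\wedge\tilde\omega^a\Big]+\text{Hodge dual}.
\end{equation}
The massless direction is $V_a=-\rho_aA_Y/k_a$. With the normalizations used in (\ref{gIIA}), it adds $\|\sum_a\rho_a\beta^a/k_a\|^2$ to $4\pi/g_Y^2$. The Gram matrix of the $\beta^a$ is the inverse of that of the $\alpha_a$, so this equals $\rho^T(Q^T\mathcal MQ)^{-1}\rho$, with indices restricted to $a\leq R$. Using (\ref{M}),
\begin{equation}\label{gIIB}
\delta\Big(\frac{4\pi}{g_Y^2}\Big)=\frac{L}{2\pi}\,\min\Big\{\sum_im_i^2\ :\ [\rho]=\sum_im_i[\gamma_i]\ \text{ in }H_2(W,\R)\Big\}+O(1).
\end{equation}

For $R=1$, write $Q=k_{\rm RR}\hat q$ with $\hat q$ primitive and $k_Y=D_1\cdot\rho$. Then (\ref{gIIB}) is the shift of \cite{CIM}, with
\begin{equation}
\alpha_{\rm RR}\simeq\frac{2\pi}{L}\sum_i(\hat q^i)^2 .
\end{equation}
The shift is present whenever $\rho$ is non-trivial in the real homology of $W$, even if it is an integer boundary in $X_t$. It can therefore affect the standard hypercharge flux models as well. It is distinct from the logarithm of \cite{CP}, which grows with the size of the bulk.

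As a check, consider a pair of nodes exchanged by the orientifold. Their contribution to (\ref{gIIB}) is $m_i^2L/\pi$. This is the one-loop running due to a hypermultiplet of charge $m_i$ and mass proportional to $|t|$, as expected for a D3-brane on the vanishing sphere \cite{Str}.

The separation of scales in all these formulas is only logarithmic, $m^2/m_{\rm KK}^2\sim1/L$. Supergravity also requires the spheres to be large in string units, that is, $v^{1/2}|t|^{1/3}\gg1$. Large $L$ therefore calls for a very large volume. For a shift of order one, as favoured by unification, the $O(1)$ term in (\ref{gIIB}) cannot be neglected.

\section{Conclusions}\label{sec:conc}

Near a conifold point, the torsional forms assumed in \cite{CIM} are actual low-lying eigenforms of the Ricci-flat metric. They carry the integer matrix $Q$, and through it the torsion generated by the vanishing spheres. Their periods reproduce the linking form asymptotically, but the exact equality proposed for Calabi-Yau manifolds in \cite{CMZ} fails. Mass mixing with D-branes is governed by the charges before they are reduced to homology classes, and it shifts gauge couplings by the amounts (\ref{gIIA}) and (\ref{gIIB}).

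Our results do not address the original conjecture of \cite{CMZ} for manifolds with non-closed calibrations. They also leave open which torsion classes of a given Calabi-Yau manifold arise from the vanishing spheres of some nodal degeneration. A positive answer for a class would give a region of moduli space where its $\Z_k$ symmetry is visible as a Higgsed U(1) below the Kaluza-Klein scale.

\appendix

\section{Estimates on the light forms}\label{ap:est}

We use the Hodge decomposition on a fixed compact manifold with boundary \cite{Schwarz}. It writes any form as $\theta=d\lambda+\mathcal H(\theta)+\theta'$ with $\|\theta'\|\leq C\|d\theta\|$. In particular, an exact form has a primitive bounded by a constant times its norm. By (i), such bounds are uniform in $t$ on the bulk and on the rescaled cores.

\subsection{Proof of (\ref{poinc})}

A coclosed form has the smallest norm in its class modulo exact forms. It is thus enough to modify $\theta$ by exact forms until its norm is at most $CI$, where $I=\|d\theta\|+|\mathcal H(\theta)|$. We do so region by region, in the spirit of \cite{McG}.

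{\em Bulk.} Decompose $\theta$ on $W$ as above, extend $\lambda$ to $X_t$ and subtract $d\lambda$. Now $\|\theta\|_W\leq CI$.

{\em Necks.} Choose $s_0\in[s_+,s_++1]$ such that the restriction of $\theta$ to the slice $s=s_0$ has norm at most $CI$. Subtract $d\lambda$, where $\lambda=\int_{s_0}^s\iota_{\partial_s}\theta\,ds'$ for $s\leq s_0$. Here $\lambda$ is extended by zero into the bulk and arbitrarily into the core. On $[s_-,s_0]\times Y$ the new form is a family $b(s)$ of forms on $Y$, with $\partial_sb=\iota_{\partial_s}d\theta$ and $\|b(s_0)\|_Y\leq CI$. Put $w=6-2p>0$. Integrating by parts and dropping the negative boundary term at $s_-$,
\[
w\int e^{ws}\|b\|_Y^2\,ds\leq e^{ws_0}\|b(s_0)\|_Y^2+2\int e^{ws}\|b\|_Y\|\partial_sb\|_Y\,ds .
\]
By the Cauchy-Schwarz inequality,
\begin{equation}
\int e^{ws}\|b\|_Y^2\,ds\leq C\Big(I^2+\int e^{ws}\|\partial_sb\|_Y^2\,ds\Big).
\end{equation}
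The left-hand side controls the squared norm of $\theta$ on the neck. The last integral is at most $C\|d\theta\|^2$, because $(p+1)$-forms carry the weight $e^{(w-2)s}$ and $e^{2s}$ is bounded.

{\em Cores.} Let $\mathcal A=[s_-,s_-+1]\times Y$ and $K'=K_i\cup\mathcal A$, with the metric $\epsilon^{-2}g_t$. For $p=1,2$ we have $H^p(K')=0$, so $\theta=d\lambda+\theta'$ on $K'$ with $\|\theta'\|_{K'}\leq C\|d\theta\|_{K'}$. On $\mathcal A$ the form $d\lambda$ has a primitive of norm at most $C\|\theta-\theta'\|_{\mathcal A}$. This primitive differs from $\lambda$ by a closed $(p-1)$-form. The latter extends to a closed form on $K'$, because $Y$ is connected and $H^1(Y)=0$. We may thus assume that $\lambda$ itself obeys this bound on $\mathcal A$.

Take a cut-off $\chi$ that equals one on $K_i$ and vanishes near $s=s_-+1$. Then $\theta-d(\chi\lambda)=(1-\chi)\theta+\chi\theta'-d\chi\wedge\lambda$, and so
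\begin{equation}
\|\theta-d(\chi\lambda)\|_{K'}\leq C\big(\|\theta\|_{\mathcal A}+\|d\theta\|_{K'}\big).
\end{equation}
For $p=0$ the same bound, with $\lambda=0$, is the Poincar\'e inequality. Returning to the metric $g_t$ only multiplies the last term by $\epsilon$. This proves (\ref{poinc}).

\subsection{Proof of (\ref{almost})}

In six dimensions the Hodge star and the $L^2$ norm on 3-forms are conformally invariant. By (\ref{neck}), we therefore have $\ell*\alpha_i^0=*_Y\eta+O(\varrho)$ on $T_i$, for a suitable orientation of $Y$. The form $*_Y\eta$ is closed, and it extends to a fixed closed form on $K_i$ because $H^3(K_i)\to H^3(Y)$ is onto. Cutting it off in the collar of $W$, we obtain a 3-form $\zeta_i$ such that $d\zeta_i$ is a fixed form supported in $W$. Since $\int\varrho^2ds\leq C$, we have $\|\ell*\alpha^0_i-\zeta_i\|\leq C$. Hence
\begin{equation}
\ell\,|\langle\alpha_i^0,d\xi\rangle|\leq C\|d\xi\|+\Big|\int\xi\wedge d\zeta_i\Big|\leq C\big(\|d\xi\|+\|\xi\|\big).
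\end{equation}

\subsection{Proof of (\ref{G})}\label{ap:kin}

The Laplacian commutes with the type and Lefschetz decompositions. On forms $\phi J$ it acts as on the function $\phi$, and contraction with the parallel form $\bar\Omega$ identifies $(2,0)$-forms with $(0,1)$-forms. There are no light 1-forms and no light non-constant functions. A light 2-form $\omega$ is therefore a primitive $(1,1)$-form plus a constant multiple of $J$, and
\[
*\omega=-J\wedge\omega+\frac32\,\frac{\int J^2\wedge\omega}{\int J^3}\,J^2 .
\]
As $\omega_{[J]}=J$, it suffices to show that $\int J\wedge\omega_D\wedge\omega_{D'}=J\cdot D\cdot D'+O(1/L)$ for all $D,D'$.

The operator $*(J\wedge\,\cdot\,)$ commutes with $P$, so light and heavy forms are orthogonal for this pairing. In the pairing of the heavy parts in (\ref{split}), the term $\int J\wedge d\lambda_D\wedge d\lambda_{D'}$ vanishes. The other terms are $O(1/L)$, since $\|d\lambda_D\|\leq\|\omega_D^0\|$. We may thus replace $\omega_D,\omega_{D'}$ by $\omega_D^0,\omega_{D'}^0$.

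Next, write $J=d\vartheta_i$ on $U_i$ and its collar, and let $\chi$ be a cut-off equal to one on $U_i$. The form $J-\sum_id(\chi\vartheta_i)$ is supported in $W$, so its integral against $\omega_D^0\wedge\omega^0_{D'}$ is exactly $J\cdot D\cdot D'$. By Stokes' theorem the remainder is, up to sign,
\begin{equation}
\sum_iq^iq'^i\int_{s_-}^{s_+}ds\,\frac{d(f^2)}{ds}\int_{\{s\}\times Y}\vartheta_i\wedge\eta\wedge\eta .
\end{equation}
Since $H^4(Y)=0$, we can write $\eta\wedge\eta=d\kappa$. The inner integral is then $\pm\int_{\{s\}\times Y}J\wedge\kappa=O(e^{2s})$. As $|d(f^2)/ds|\leq2/\ell$, the remainder is $O(1/L)$.

\subsection{Proof of (\ref{per})}\label{ap:per}

On $W$ we have $\alpha_i=-d\xi_i$, so $\|\alpha_i\|_W=O(1/L)$. The light eigenvalues are $O(1/L)$, so also $\|\Delta^j\alpha_i\|=O(1/L)$ for $j\geq1$. Interior elliptic estimates then give $|\alpha_i|=O(1/L)$ pointwise on compact subsets of the interior of $W$.

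De Rham's smoothing operators \cite{dR} provide a closed 4-form $\tau$ and a three-dimensional current $\Sigma$, both supported in a fixed such subset, with
\[
\int_\Gamma\theta=\int\theta\wedge\tau+\Sigma(d\theta)\qquad\text{for all 2-forms }\theta .
\]
The norm of $\tau$ and the mass of $\Sigma$ are at most $C\Area(\Gamma)$. Taking $\theta=\omega_D$ and using (\ref{exact}) and (\ref{tau}) gives the first statement in (\ref{per}).

For the second, let $\theta$ be a light 2-form of unit norm. On the neck
\[
\|\mu_i\|^2_{T_i}\leq C\ell^{-2}\int e^{2s}(s_+-s)^2ds=O(L^{-2}).
\]
On the core, elliptic estimates in the rescaled metric give $|\theta|\leq C\epsilon^{-3}$, while $\int_{K_i}|\mu_i|=O(\epsilon^4)$ by scaling. Hence $|\langle\mu_i,\theta\rangle|\leq C(1/L+\epsilon)$, that is, $\|P\mu_i\|=O(1/L)$. The bound on $E_i$ follows from $\|\omega_E\|\geq|E|/C$.

\section{Periods over holomorphic curves}\label{ap:curves}

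Let $X\subset\PP^n$ be a smooth threefold with a K\"ahler metric, and let $\theta$ be a real primitive coclosed $(1,1)$-form. For each degree $m$, the smooth curves $Z=X\cap\{s_1=s_2=0\}$ cut out by two polynomials of degree $m$ form a connected family. We show that if $\int_Z\theta$ is constant on each of these families, then $\theta$ is harmonic.

Let $e_j$ be a basis of polynomials of degree $m$. Take $s_1,s_2$ to be independent Gaussian random polynomials with covariance matrices $K^{(1)},K^{(2)}$. Averaging the Poincar\'e-Lelong formula once for each of them, as in \cite{SZ}, gives
\begin{equation}
\Big\langle\int_Z\theta\Big\rangle=\int_X\theta\wedge\varpi_1\wedge\varpi_2,\qquad
\varpi_r=\frac{i}{2\pi}\partial\bar\partial\log\sum_{j,k}K^{(r)}_{jk}e_j\bar e_k .
\end{equation}
By assumption the left-hand side does not depend on the covariances. Differentiate once with respect to each of them, at the point where both sums equal $|z|^{2m}$. We find
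\begin{equation}
\int_X\theta\wedge\partial\bar\partial\phi_1\wedge\partial\bar\partial\phi_2=0
\end{equation}
for all $\phi_1,\phi_2$ of the form $p(z,\bar z)/|z|^{2m}$, with $p$ of bidegree $(m,m)$. These spaces of functions increase with $m$, and their union is dense in $C^\infty(\PP^n)$. The identity therefore holds for all smooth $\phi_1,\phi_2$.

Integrating by parts, we get $\partial\bar\partial\theta\wedge\partial\bar\partial\phi_2=0$ for every $\phi_2$, and so $\partial\bar\partial\theta=0$. Let $\Lambda$ denote contraction with $J$. We have $\Lambda\theta=0$ and, separating types, $\partial^\dagger\theta=\bar\partial^\dagger\theta=0$. The K\"ahler identities then give
\begin{equation}
0=\Lambda\,\partial\bar\partial\theta=i\,\bar\partial^\dagger\bar\partial\theta=\tfrac i2\Delta\theta .
\end{equation}
In particular, a non-zero coexact $\theta$ of this type has non-constant periods for some $m$, as used in section \ref{sec:link}.

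\end{document}
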